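\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Operators along IET via convexity]{Singular Continuous Spectrum Along Interval Exchange Transformations: A Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cobo, Gutierrez and de Oliveira that almost every interval exchange generates Schr\"odinger operators with Cantor spectrum of zero measure, purely singular continuous for almost every initial point. Renormalization is replaced by a homothety in the space of parameters, and Boshernitzan's condition is not needed.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

In \cite{CGO} Cobo, Gutierrez and de Oliveira determined the typical spectral type of the operators
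\[
H_v:l^2(\Z)\to l^2(\Z),\qquad (H_v\psi)_j:=\psi_{j+1}+\psi_{j-1}+v_j\psi_j,
\]
when the potential $v$ codes an orbit of an interval exchange transformation (iet). Their main step is to find the local repetitions that exclude eigenvalues. They obtain these from the ergodicity of Rauzy induction, due to Masur and Veech \cite{Masur,Veech}. The repetitions also follow quickly from Veech's towers \cite[Theorem~1.4]{Veech2}, as in Boshernitzan and Damanik \cite{BD}, but these towers come from the same theory.

Here the repetitions are produced directly. An orbit segment that returns to an interval can be closed into a periodic orbit of another iet. The parameters with a given finite coding form a convex set, so we may move four fifths of the way towards the periodic orbit, and there the segment is repeated three times. This motion is a homothety, and it costs a fixed factor in volume. The argument uses no renormalization, ergodicity or minimality.

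\medskip
\noindent{\bf Interval exchanges.}
Fix $n\ge2$ and a permutation $\pi$ of $\{1,\dots,n\}$ which is {\it irreducible}, that is, preserves no set $\{1,\dots,k\}$ with $1\le k<n$. Let $\Delta$ be the simplex of vectors $\lambda\in\R^n$ with positive entries of sum $1$. For $\lambda$ in its closure $\overline\Delta$, put
\[
a_i(\lambda):=\sum_{l\le i}\lambda_l,\qquad
d_i(\lambda):=\sum_{\pi(l)<\pi(i)}\lambda_l-\sum_{l<i}\lambda_l .
\]
The iet $E_\lambda$ is the bijection of $[0,1)$ given by
\[
E_\lambda(x):=x+d_i(\lambda),\qquad x\in I_i(\lambda):=[a_{i-1}(\lambda),a_i(\lambda)).
\]
On the boundary of $\Delta$ some of these intervals are empty.

The {\it itinerary} $\omega_\lambda(x)\in\Sigma_n:=\{1,\dots,n\}^\Z$ has the letter $i$ at position $j$ when $E_\lambda^j(x)\in I_i(\lambda)$. The closure of the set of itineraries of $E_\lambda$ is a subshift $\Omega_\lambda$, and the finite words occurring in it are called {\it admissible}. Fix an injective map $V:\{1,\dots,n\}\to\R$ and write $V(\omega):=(V(\omega_j))_{j\in\Z}$. Lebesgue measure is denoted by $|\cdot|$, and ``a.e.'' always refers to it.

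\begin{Theorem}[\cite{CGO}]\label{main}
For a.e.\ $\lambda\in\Delta$, the spectrum of $H_{V(\omega_\lambda(x))}$ is a Cantor set of zero Lebesgue measure for every $x\in[0,1)$, and it is purely singular continuous for a.e.\ $x\in[0,1)$.
\end{Theorem}

In \cite{CGO} the statement on the measure of the spectrum is quoted from Boshernitzan \cite{Bos} and Damanik and Lenz \cite{DL}. A reader content with those citations may skip Section~\ref{secMeasure}, where we derive it directly from Kotani's theorem, on which \cite{DL} also rests.

That derivation applies to every minimal iet. It therefore answers part of the question, raised in \cite{CGO}, of whether the theorem extends to minimal iets that are not uniquely ergodic. We do not settle the corresponding question about eigenvalues.

\section{Some related results}

Three classical theorems will be quoted. After stating them we reduce Theorem~\ref{main} to two propositions.

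\begin{Theorem}[Keane \cite{Keane}]\label{thmKeane}
If the entries of $\lambda\in\Delta$ are rationally independent, then $E_\lambda$ is minimal, that is, all its orbits are dense.
\end{Theorem}

For a shift-invariant probability measure $\mu$ on $\Sigma_n$, define the density of states $N_\mu$ and its logarithmic potential $\gamma_\mu$ by
\begin{gather*}
\int f\,dN_\mu:=\int\langle\delta_0,f(H_{V(\omega)})\delta_0\rangle\,d\mu(\omega),\\
\gamma_\mu(z):=\int\log|z-t|\,dN_\mu(t).
\end{gather*}
For ergodic $\mu$, the Thouless formula \cite[Chapter~9]{CFKS} says that $\gamma_\mu$ is the Lyapunov exponent.

\begin{Theorem}[Kotani \cite{Kotani}]\label{thmKotani}
If $\mu$ is ergodic and is not supported on a periodic orbit, then $\gamma_\mu(z)>0$ for a.e.\ $z\in\R$.
\end{Theorem}

Call $\omega\in\Sigma_n$ a {\it Gordon sequence} if there are arbitrarily large $h$ such that $\omega_{j-h}=\omega_j=\omega_{j+h}$ for $1\le j\le h$.

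\begin{Theorem}[Gordon \cite{Go}, Delyon and Petritis \cite{DP}]\label{thmGordon}
If $\omega$ is a Gordon sequence, then $H_{V(\omega)}$ has no eigenvalues.
\end{Theorem}

The two propositions are proved, independently of each other, in Sections~\ref{secMeasure} and~\ref{secProof}.

\begin{Proposition}\label{propZero}
If $E_\lambda$ is minimal, then the spectrum of $H_{V(\omega)}$ has zero Lebesgue measure for every $\omega\in\Omega_\lambda$.
\end{Proposition}

\begin{Proposition}\label{propGordon}
For a.e.\ $(\lambda,x)\in\Delta\times[0,1)$, the itinerary $\omega_\lambda(x)$ is a Gordon sequence.
\end{Proposition}

To deduce Theorem~\ref{main}, take $\lambda$ such that $E_\lambda$ is minimal and $\omega_\lambda(x)$ is a Gordon sequence for a.e.\ $x$. Almost every $\lambda$ qualifies, by Theorem~\ref{thmKeane}, Proposition~\ref{propGordon} and Fubini's theorem. Each admissible word is realized on a half-open interval of initial points, so by minimality it occurs in every itinerary. Weyl's criterion, with finitely supported vectors, then shows that the spectrum does not depend on $x$.

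This nonempty compact set is null by Proposition~\ref{propZero}. Hence it has empty interior, and there is no absolutely continuous spectrum. For a.e.\ $x$ there are no eigenvalues, by Theorem~\ref{thmGordon}. Since an isolated point of the spectrum would be an eigenvalue, the spectrum is a Cantor set.

\section{The measure of the spectrum}\label{secMeasure}

Throughout this section $E=E_\lambda$ is minimal. For a word $w$, let $H_w$ be the tridiagonal matrix with entries $V(w_j)$ on the diagonal and $1$ next to it. Put $D_w(z):=|\det(z-H_w)|$, with value $1$ for the empty word. Let $K$ be a compact interval containing the spectra of all $H_w$ and $H_{V(\omega)}$.

We combine Kotani's theorem with a count of words. Avila, Damanik and Zhang \cite{ADZ} used such a combination to prove singularity of the density of states.

\begin{Lemma}\label{lemGrowth}
For each $L\ge1$ let $w^L$ be an admissible word of length $L$. Then, for every $p>0$,
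\[
\bigl|\{z\in K: D_{w^L}(z)\le L^p\}\bigr|\to0\qquad(L\to\infty).
\]
\end{Lemma}

\begin{proof}
If all powers of a word $w$ were admissible, all multiples of the displacement $\sum_j d_{w_j}$ would lie in $(-1,1)$. The displacement would vanish and $E$ would have a periodic point. So $\Omega_\lambda$ contains no periodic sequence. By Theorem~\ref{thmKotani}, ergodic decomposition and Fubini's theorem, $\gamma_\mu>0$ a.e.\ for every invariant probability measure $\mu$ on $\Omega_\lambda$.

Choose $\omega^L\in\Omega_\lambda$ reading $w^L$ on $[1,L]$. It suffices to consider a subsequence along which the uniform measures on the first $L$ shifts of $\omega^L$ converge weakly. The limit $\mu$ is invariant. For a polynomial $f$, the diagonal entries of $f(H_{w^L})$ and $f(H_{V(\omega^L)})$ agree at all but boundedly many sites of $[1,L]$. Hence the normalized eigenvalue counting measures $\nu_L$ of $H_{w^L}$ converge weakly to $N_\mu$. As $t\mapsto\log|\cdot-t|$ is continuous from $K$ to $L^1(K)$, it follows that
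\[
\frac1L\log D_{w^L}=\int\log|\cdot-t|\,d\nu_L(t)\longrightarrow\gamma_\mu\quad\text{in }L^1(K).
\]
The limit is positive a.e., while $L^{-1}\log L^p\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propZero}]
The points whose itinerary reads a given admissible word on $[0,\ell-1]$ form an intersection of translates of the intervals $I_i$. Its left endpoint is sent to one of $a_0,\dots,a_{n-1}$ by some $E^j$ with $0\le j<\ell$. So the word occurs in the itinerary of one of these $n$ points, in a window containing position $0$. This has two consequences:
\begin{itemize}
\item[(a)] there are at most $n\ell$ admissible words of length $\ell$;
\item[(b)] every admissible word of length $2L$ contains one of the $2n$ words that these itineraries read on $[-L,-1]$ and on $[1,L]$.
\end{itemize}

Let $B_L$ be the set of $z\in K$ such that either $z$ is within $L^{-4}$ of an eigenvalue of $H_w$ for an admissible $w$ of length at most $4L+1$, or $D_w(z)\le L^{13}$ for one of the $2n$ words in (b). By (a), at most $n(4L+1)^3$ eigenvalues are involved. Together with Lemma~\ref{lemGrowth}, this gives $|B_L|\to0$. We show that $B_L$ contains the spectrum when $L\ge3$.

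Fix $z\in K\setminus B_L$. For an admissible $w$ of length $\ell\le4L+1$, the matrix $G_w:=(z-H_w)^{-1}$ has norm at most $L^4$, and Cramer's rule gives
\begin{equation}\label{cramer}
|G_w(i,j)|=\frac{D_{w_1\dots w_{i-1}}\,D_{w_{j+1}\dots w_\ell}}{D_w}\le L^4,\qquad i\le j.
\end{equation}
Taking $j=\ell$ or $i=1$, we get $D_u\le L^4D_w$ for every prefix or suffix $u$ of $w$. Thus $D_u\le L^8D_w$ for every subword $u$. By (b), $D_w\ge L^5$ for all admissible words of length $2L$.

Now let $w=ubv$ be admissible, where $u,v$ have length $2L$ and $b$ is the letter at the center $c=2L+1$. By \eqref{cramer},
\[
|G_w(c,1)|=\frac{|G_w(c,c)|}{D_u}\le\frac1L,\qquad
|G_w(c,4L+1)|=\frac{|G_w(c,c)|}{D_v}\le\frac1L.
\]
Let $\psi\in l^2(\Z)$ and $\varphi:=(z-H_{V(\omega)})\psi$. Solving this equation on the window $[j-2L,j+2L]$, we obtain
\[
|\psi_j|\le\frac{|\psi_{j-2L-1}|+|\psi_{j+2L+1}|}{L}+L^4\sum_{|i-j|\le2L}|\varphi_i|
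\]
for every $j$. Therefore $(1-2/L)\|\psi\|\le(4L+1)L^4\|\varphi\|$, and $z$ is not in the spectrum of the self-adjoint operator $H_{V(\omega)}$.
\end{proof}

\section{Convexity and closed orbits}\label{secClosing}

Two elementary properties of iets are needed for Proposition~\ref{propGordon}.

\begin{Lemma}\label{lemConvex}
Let $\omega\in\Sigma_n$ and $p\le0\le q$. The pairs $(\lambda,x)\in\overline\Delta\times[0,1)$ whose itinerary agrees with $\omega$ on $[p,q]$ form a convex set.
\end{Lemma}

\begin{proof}
Define linear functions $x_j$ of $(\lambda,x)$ by $x_0=x$ and $x_{j+1}-x_j=d_{\omega_j}(\lambda)$. The set is given by the linear inequalities $a_{\omega_j-1}(\lambda)\le x_j<a_{\omega_j}(\lambda)$, $p\le j\le q$.
\end{proof}

\noindent{\bf Closing an orbit.}
For a word $w=w_0\dots w_{h-1}$, let $w^\infty\in\Sigma_n$ be its $h$-periodic extension. The next lemma is known in combinatorics on words, in the form that return words of iets are ``clustering'' \cite{DH,FZ2} and so code discrete iets \cite{FZ}. To prove it, we simply space the points of the orbit segment evenly.

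\begin{Lemma}\label{lemClose}
Suppose that a point $x$ of an interval $J$ first returns to $J$ under $E_\lambda$ at time $h\ge1$, and let $w$ be its itinerary on $[0,h-1]$. Then there are $\lambda^*\in\overline\Delta$ and a half-open interval of length $1/h$ whose points are fixed by $E_{\lambda^*}^h$ and have itinerary $w^\infty$ under $E_{\lambda^*}$.
\end{Lemma}

\begin{proof}
Put $x_j:=E_\lambda^j(x)$. The set $A:=\{x_0,\dots,x_{h-1}\}$ has $h$ elements, since a coincidence would give an earlier return. For $0\le j<h$ let $r_j$ be the number of points of $A$ to the left of $x_j$, and put $r_h:=r_0$. The interval $J$ contains $x_0$ and $x_h$ but none of $x_1,\dots,x_{h-1}$. So, for $1\le j\le h$, the number of points of $E_\lambda(A)=\{x_1,\dots,x_h\}$ to the left of $x_j$ is also $r_j$.

Set $\lambda_i^*:=\#(A\cap I_i(\lambda))/h$. Let $0\le j<h$ and $i=w_j$, and let $t$ be the number of points of $A\cap I_i(\lambda)$ to the left of $x_j$. Then $0\le t<h\lambda_i^*$. Counting in $A$ and in $E_\lambda(A)$ gives
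\[
r_j=t+h\sum_{l<i}\lambda_l^*,\qquad r_{j+1}=t+h\sum_{\pi(l)<\pi(i)}\lambda_l^*.
\]
Hence $Q_j:=[r_j/h,(r_j+1)/h)$ lies in $I_{w_j}(\lambda^*)$ and is translated by $E_{\lambda^*}$ onto $Q_{j+1}$. Since $Q_h=Q_0$, the interval $Q_0$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secProof}

It remains to prove Proposition~\ref{propGordon}. Let $m$ be normalized Lebesgue measure on the $n$-dimensional convex set $X:=\Delta\times[0,1)$, and let $P$ be its image under $(\lambda,x)\mapsto\omega_\lambda(x)$. For $k\ge1$ put
\[
R_k:=\bigcup_{h\ge1}\{\omega\in\Sigma_n:\ \omega_j=\omega_{j+h}\text{ whenever }|j|\le h+k\}.
\]
These sets are open and decrease with $k$. A {\it $k$-cylinder} is a subset of $\Sigma_n$ obtained by prescribing the letters on $[-k,k]$. We show that $R_k$ fills a fixed proportion of each of them. Passing from such a bound to full measure is a classical device, used for iets by Kerckhoff \cite{Ker}.

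\begin{Lemma}\label{lemProportion}
For every $k$-cylinder $C$ we have $P(C\cap R_k)\ge\frac12\,5^{-n}P(C)$.
\end{Lemma}

\begin{proof}
Let $Z\subset X$ be the set of pairs with itinerary in $C$. Each nonempty fiber $J_\lambda:=\{x:(\lambda,x)\in Z\}$ is a half-open interval. Let $h(\lambda,x)$ be the first return time of $x\in J_\lambda$ to $J_\lambda$. The sets $E_\lambda^j\{x\in J_\lambda:h>j\}$, $j\ge0$, are pairwise disjoint, which gives Kac's inequality $\int_{J_\lambda}h\,dx\le1$. By Markov's inequality in each fiber, the set
\[
Y:=\{(\lambda,x)\in Z:\ h(\lambda,x)\le2/|J_\lambda|\}
\]
satisfies $m(Y)\ge m(Z)/2$.

Split $Y$ into countably many nonempty sets $Y_w$ according to the return word $w$, that is, the itinerary on $[0,h-1]$. Let $Z_w\subset X$ be the set of pairs whose itinerary agrees with $w^\infty$ on $[-k,h+k]$. A return at time $h$ means that $\omega_j=\omega_{j+h}$ for $|j|\le k$, so $Y_w\subset Z_w$. The letters on $[-k,h+k]$ determine which of $x,\dots,E_\lambda^h(x)$ lie in $J_\lambda$. Thus every pair in $Z_w$ belongs to $Z$ and has return word $w$. In particular, {\it the sets $Z_w$ are pairwise disjoint subsets of $Z$}.

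For each such $w$, fix one vector $\lambda^*$ and one interval given by Lemma~\ref{lemClose}. Let $\xi$ be the midpoint of this interval, and consider the homothety
\[
\Phi_w:X\to X,\qquad\Phi_w(\lambda,x):=\tfrac45(\lambda^*,\xi)+\tfrac15(\lambda,x).
\]
We claim that $\Phi_w(Y_w)\subset Z_w$ and that all its points have itinerary in $R_k$.

Let $(\lambda,x)\in Y_w$, $(\lambda',x'):=\Phi_w(\lambda,x)$ and $s:=E_\lambda^h(x)-x$. Then $|s|<|J_\lambda|\le2/h$, so the three points $\xi$ and $\xi\pm s/4$ have itinerary $w^\infty$ under $E_{\lambda^*}$. By Lemma~\ref{lemConvex},
\[
(\lambda',x'+ts/5)=\tfrac45(\lambda^*,\xi+ts/4)+\tfrac15(\lambda,x)\in Z_w,\qquad t=-1,0,1.
\]
The displacement $\sum_jd_{w_j}$ along $w$ is a linear function of the lengths. It equals $0$ at $\lambda^*$ and $s$ at $\lambda$, hence $s/5$ at $\lambda'$. So the points $x'-s/5$, $x'$, $x'+s/5$ are $E_{\lambda'}^{-h}(x')$, $x'$, $E_{\lambda'}^{h}(x')$. The itinerary of $x'$ therefore agrees with $w^\infty$ on $[-h-k,2h+k]$, which proves the claim.

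Since $\Phi_w$ multiplies volume by $5^{-n}$ and the $Z_w$ are disjoint,
\[
P(C\cap R_k)\ge\sum_w m(\Phi_w(Y_w))=5^{-n}m(Y)\ge\tfrac12\,5^{-n}P(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propGordon}]
Fix $k$ and put $F:=\Sigma_n\setminus R_k$. For $l\ge k$, let $F_l$ be the union of the $l$-cylinders that meet $F$. As $F$ is closed, the sets $F_l$ decrease to $F$. By Lemma~\ref{lemProportion} and the inclusion $R_l\subset R_k$,
\[
\tfrac12\,5^{-n}P(F)\le P(F_l\cap R_l)\le P(F_l\setminus F)\longrightarrow0 .
\]
So $P(F)=0$, and $P$-almost every $\omega$ belongs to all the sets $R_k$.

For such an $\omega$, choose a period $h_k$ as in the definition of $R_k$. If $(h_k)$ is unbounded, then $\omega$ is a Gordon sequence. Otherwise some value occurs infinitely often, so $\omega$ is periodic and is again a Gordon sequence. This proves Proposition~\ref{propGordon}, and with it Theorem~\ref{main}.
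\end{proof}

\end{document}
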